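\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Sp}{\mathsf S_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title[The strict logarithmic P\'olya--Szeg\H{o} inequality]
{A short proof of the strict P\'olya--Szeg\H{o} inequality
for the logarithmic $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hajaiej, Li and Zhan proved that Schwarz rearrangement decreases the
logarithmic $p$-energy, and found all cases of equality. We give a short,
self-contained proof of their theorem in full generality. The energy deficit
is an integral of nonnegative terms that count pairs of points in two level
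sets at distance less than $r$. If it vanishes, these level sets have the same
mean square distance as concentric balls, and expanding the square shows that
they are concentric balls. We use no strict rearrangement theorem, no
regularized kernel and no approximation by iterated polarizations.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge1$ and $1<p<\infty$. For $a,b\in\R$ put
\[
H(a,b)=|a|^p+|b|^p-|a-b|^p .
\]
For real-valued $u\in L^p(\R^N)$, with $\log^\pm t=\max\{0,\pm\log t\}$, put
\[
[u]^p=\iint_{|x-y|<1}\frac{|u(x)-u(y)|^p}{|x-y|^N}\dd x\dd y,
\qquad
\Sp(u)=\int_{\{u\neq0\}}|u|^p\log^-|u|\dd x,
\]
and let $X^p=\{u\in L^p(\R^N):[u]<\infty\}$. The logarithmic $p$-energy
\cite{CW,DJS} is
\begin{equation}\label{energy}
\E(u)=\frac C2\,[u]^p
-\frac C2\iint_{|x-y|\ge1}\frac{H(u(x),u(y))}{|x-y|^N}\dd x\dd y
+\rho\,\|u\|_p^p .
\end{equation}
The constants $C=C_{N,p}>0$ and $\rho=\rho_{N,p}\in\R$ are those of
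\cite{DJS}. Their values play no role here.

We write $B_r(x)$ for open balls, and $B_r=B_r(0)$. For a set $U$ of finite
measure, $U^*$ is the open ball centered at $0$ with $|U^*|=|U|$. The Schwarz
rearrangement $u^\#\ge0$ is defined by $\{u^\#>t\}=\{|u|>t\}^*$ for $t>0$.
Since $u^\#$ and $|u|$ are equimeasurable, $\|u^\#\|_p=\|u\|_p$ and
$\Sp(u^\#)=\Sp(u)$.

\begin{theorem}[{Hajaiej--Li--Zhan \cite[Theorem 1.1]{HLZ}}]\label{main}
Let $u\in X^p$ be real-valued with $\Sp(u)<\infty$. Then $u^\#\in X^p$, the
integrals defining $\E(u)$ and $\E(u^\#)$ converge absolutely, and
\[
\E(u^\#)\le\E(u).
\]
For $u\not\equiv0$, equality holds if and only if
$u=\sigma u^\#(\cdot-x_0)$ a.e.\ for some $x_0\in\R^N$ and
$\sigma\in\{-1,1\}$.
\end{theorem}

\subsection*{Previous work}
The Faber--Krahn inequality for $\E$ on Lipschitz domains is due to Chen and
Weth \cite{CW} for $p=2$ and to Dyda, Jarohs and Sk \cite{DJS} for general
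$p$. Both papers left the equality case open. De Luca, Novaga and Ponsiglione
\cite{DNP} solved the corresponding isoperimetric problem for sets.

Theorem~\ref{main} settled the question. The only proofs of it that we know
are the two in \cite{HLZ}. Both begin with a long-range estimate, obtained by
bounding the potentials of superlevel sets. The first proof then introduces
two families of approximating kernels, shows that the regularized deficits are
monotone, and passes to the limit. It takes both the inequality and the
equality cases at each scale from the strict rearrangement theorem of Burchard
and Hajaiej \cite{BH} for supermodular integrands. The second proof uses the
convergence theorem for iterated polarizations \cite{BS}, a cutoff and
semicontinuity argument, and a characterization of radial functions by
reflections. For the fractional Gagliardo seminorm, Frank and Seiringer
\cite{FS} obtained the equality cases from another strict rearrangement
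theorem, that of Lieb \cite{L}.

\subsection*{What is new}
Our contribution is the proof, which makes three simplifications.
\begin{enumerate}
\item The long-range estimate follows from one pointwise inequality,
\eqref{pointwise}.
\item Fubini's theorem gives an exact formula, \eqref{deficit}, for the
deficit. There is no singular limit through which strictness must be carried.
\item The equality cases follow from the \emph{non-strict} Riesz inequality
by computing a second moment (Lemma~\ref{moment}). This gives the shape of the
level sets and their common center at once.
\end{enumerate}
The only rearrangement inequality we need is the classical Riesz inequality
for two sets and a ball, without its equality cases. The appendix proves it
too, so the proof of Theorem~\ref{main} rests only on basic real analysis.
Section~\ref{complements} recovers the other two main results of \cite{HLZ}.

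Several ideas are borrowed. Decomposing both the function and the kernel into
layers goes back to Almgren and Lieb \cite{AL}. Banerjee and Pramanik
\cite{BP} recently recorded the analogue of \eqref{scale} and \eqref{deficit}
for the Gagliardo seminorm. Yan and Yao \cite{YY} used the kernel $|x-y|^2$
and second moments to prove stability for the interaction energy of one
density, by splitting off a quadratic part of the kernel. Lemma~\ref{moment}
applies the same second-moment computation to two sets.

\section{Pairs of sets}

For measurable $U,V\subset\R^N$ of finite measure and $r>0$, put
\[
m_r(U,V)=\bigl|\{(x,y)\in U\times V:|x-y|<r\}\bigr| .
\]
Riesz's inequality (\cite[Theorem 3.7]{LL}, or the appendix) says that
\begin{equation}\label{riesz}
\delta_r(U,V):=m_r(U^*,V^*)-m_r(U,V)\ge0 .
\end{equation}

\begin{lemma}\label{moment}
If $0<|U|,|V|<\infty$ and $\delta_r(U,V)=0$ for a.e.\ $r>0$, then $U$ and $V$
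are concentric balls, up to null sets.
\end{lemma}

\begin{proof}
By the layer-cake formula and the hypothesis,
\[
\int_U\int_V|x-y|^2\dd y\dd x
=\int_0^\infty 2r\bigl(|U||V|-m_r(U,V)\bigr)\dd r
=\int_{U^*}\int_{V^*}|x-y|^2\dd y\dd x<\infty .
\]
In particular $U$ and $V$ have finite second moments. Let $c_U$ be the
centroid of $U$, and let $I(U)=|U|^{-1}\int_U|x-c_U|^2\dd x$. Expanding the
squares about the centroids and dividing by $|U||V|$ gives
\begin{equation}\label{variance}
I(U)+I(V)+|c_U-c_V|^2=I(U^*)+I(V^*).
\end{equation}
If $U^*=B_R$, then, because $|U-c_U|=|B_R|$,
\[
|U|\bigl(I(U)-I(U^*)\bigr)
=\int(|x|^2-R^2)(\one_{U-c_U}-\one_{B_R})\dd x
=\int_{(U-c_U)\triangle B_R}\bigl||x|^2-R^2\bigr|\dd x .
\]
So $I(U)\ge I(U^*)$, with equality only if $U=c_U+U^*$ up to a null set. The
same holds for $V$. Now \eqref{variance} forces both equalities, and also
$c_U=c_V$.
\end{proof}

\section{Proof of Theorem \ref{main}}

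\subsection*{Step 1: the long-range integral converges}
Let $|b|\le|a|$. The mean value theorem gives
$|H(a,b)|\le c_p|a|^{p-1}|b|$ with $c_p=1+p2^{p-1}$. For every
$\varepsilon>0$,
\begin{equation}\label{pointwise}
|a|^{p-1}|b|\le|a|^p
\bigl(\varepsilon+\one_{\{|a|<\varepsilon\}}+\varepsilon^{-2p}|b|^p\bigr).
\end{equation}
This is clear if $|b|\le\varepsilon|a|$. Otherwise $|a|<\varepsilon$ or
$|b|>\varepsilon^2$, and the bracket is at least $1$.

Put $\theta=N/(2p)$. By symmetry it suffices to integrate over the pairs with
$|u(y)|\le|u(x)|$ and double the result. Write $y=x+z$ and use
\eqref{pointwise} with $\varepsilon=|z|^{-\theta}$, so that
$\varepsilon^{-2p}=|z|^N$:
\begin{align*}
&\iint_{|x-y|\ge1}\frac{|H(u(x),u(y))|}{|x-y|^N}\dd x\dd y\\
&\qquad\le2c_p\int|u(x)|^p\int_{|z|\ge1}
\left(\frac{|z|^{-\theta}+\one_{\{|u(x)|<|z|^{-\theta}\}}}{|z|^N}
+|u(x+z)|^p\right)\dd z\dd x\\
&\qquad\le2c_p\left(\frac{N|B_1|}{\theta}\bigl(\|u\|_p^p+\Sp(u)\bigr)
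+\|u\|_p^{2p}\right)<\infty .
\end{align*}
The same bound holds for $u^\#$.

\subsection*{Step 2: the inequality at one scale}
For $r>0$ let
\[
P_r(u)=\iint_{|x-y|<r}|u(x)-u(y)|^p\dd x\dd y\le2^p|B_r|\,\|u\|_p^p<\infty .
\]
Since $p>1$, direct integration gives
\[
H(a,b)=p(p-1)\int_0^a\!\int_0^b|s-t|^{p-2}\dd t\dd s\qquad(a,b\ge0).
\]
With $U_t=\{|u|>t\}$, Tonelli's theorem therefore yields
\[
P_r(|u|)=2|B_r|\,\|u\|_p^p
-p(p-1)\int_0^\infty\!\!\int_0^\infty|s-t|^{p-2}\,m_r(U_s,U_t)\dd t\dd s,
\]
where every term is finite. Subtracting the same formula for $u^\#$, whose
level sets are the $U_t^*$, we get
\begin{equation}\label{scale}
P_r(u)-P_r(u^\#)=\bigl(P_r(u)-P_r(|u|)\bigr)
+p(p-1)\int_0^\infty\!\!\int_0^\infty|s-t|^{p-2}\,\delta_r(U_s,U_t)\dd t\dd s .
\end{equation}
Both terms on the right are nonnegative, the first because
$|a-b|\ge\bigl||a|-|b|\bigr|$ and the second by \eqref{riesz}.

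\subsection*{Step 3: integration over the scales}
For $z\ne0$,
\begin{equation}\label{kernel}
|z|^{-N}=N\int_0^\infty\one_{\{|z|<r\}}\frac{\dd r}{r^{N+1}} .
\end{equation}
Hence $[u]^p=N\int_0^\infty P_{\min\{r,1\}}(u)\,r^{-N-1}\dd r$, and likewise
for $u^\#$. Step~2 gives $[u^\#]\le[u]$, so $u^\#\in X^p$. Next, put
\[
G_u(x,y)=|u(x)-u(y)|^p-\one_{\{|x-y|\ge1\}}\bigl(|u(x)|^p+|u(y)|^p\bigr).
\]
By $[u]<\infty$ and Step~1, $G_u(x,y)|x-y|^{-N}$ is integrable on
$\R^N\times\R^N$. So \eqref{kernel} and Fubini's theorem give
\[
\E(u)-\rho\|u\|_p^p
=\frac C2\iint\frac{G_u(x,y)}{|x-y|^N}\dd x\dd y
=\frac{CN}2\int_0^\infty
\bigl(P_r(u)-2|B_r\setminus B_1|\,\|u\|_p^p\bigr)\frac{\dd r}{r^{N+1}} .
\]
The same holds for $u^\#$, which has the same $L^p$ norm. Therefore
\begin{equation}\label{deficit}
\E(u)-\E(u^\#)
=\frac{CN}2\int_0^\infty\bigl(P_r(u)-P_r(u^\#)\bigr)\frac{\dd r}{r^{N+1}}
\ \ge\ 0 .
\end{equation}

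\subsection*{Step 4: equality}
Suppose that $u\not\equiv0$ and $\E(u)=\E(u^\#)$. By \eqref{deficit}, both
terms on the right of \eqref{scale} vanish for a.e.\ $r>0$.

The first vanishes for arbitrarily large $r$, and
$|a-b|>\bigl||a|-|b|\bigr|$ when $ab<0$. Hence $u(x)u(y)\ge0$ for a.e.\
$(x,y)$. That is, $u=\sigma|u|$ a.e.\ for some $\sigma\in\{-1,1\}$.

For the second term, Tonelli's theorem shows that for a.e.\ $(s,t)$ we have
$\delta_r(U_s,U_t)=0$ for a.e.\ $r$. Let $M=\|u\|_\infty\in(0,\infty]$. By
Lemma~\ref{moment}, $U_s$ and $U_t$ are concentric balls, up to null sets, for
a.e.\ $(s,t)\in(0,M)^2$. Fix one $s$ for which this holds for a.e.\
$t\in(0,M)$, and let $x_0$ be the center of $U_s$. Since $U_t$ is null for
$t\ge M$,
\[
\int\bigl||u(x)|-u^\#(x-x_0)\bigr|\dd x
=\int_0^\infty\bigl|U_t\,\triangle\,(x_0+U_t^*)\bigr|\dd t=0 .
\]
Thus $u=\sigma u^\#(\cdot-x_0)$ a.e. The converse holds because $\E$ is
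invariant under translations and under $u\mapsto-u$. \qed

\section{Two complements}\label{complements}

The following results are also due to \cite{HLZ}. They are not needed for
Theorem~\ref{main}. The first shows that the condition $\Sp(u)<\infty$ is
necessary for $\E(u^\#)$ to be finite.

\begin{proposition}
If $u\in X^p$ and $\Sp(u)=\infty$, then $u^\#\in X^p$ and $\E(u^\#)=-\infty$.
\end{proposition}

\begin{proof}
Let $v=u^\#$. The proof of $[v]\le[u]$ did not use $\Sp$. Suppose that the
long-range integral of $v$ in \eqref{energy} is finite. Since
$0\le H(a,b)\le a^p+b^p$ for $a,b\ge0$, it follows that
\[
J:=\iint H(v(x),v(y))\min\{1,|x-y|^{-N}\}\dd x\dd y<\infty .
\]
If $|y|<|x|$, then $v(y)\ge v(x)$, so $H(v(x),v(y))\ge v(x)^p$. For
$r\le|x|$, the set $B_{|x|}\cap B_r(x)$ contains a ball of radius $r/2$. Hence
\[
J=N\int_1^\infty\!\!\iint_{|x-y|<r}H(v(x),v(y))\dd x\dd y\,\frac{\dd r}{r^{N+1}}
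\ge N|B_{1/2}|\int v^p\log^+|x|\dd x ,
\]
and so $\int v^p\log(1+|x|)\dd x<\infty$. With $K=(N+1)/(p-1)$ we have
\[
v^p\log^-v\le Kv^p\log(1+|x|)+(1+|x|)^{-N-1}.
\]
Indeed, the first term suffices where $v\ge(1+|x|)^{-K}$, and the second
suffices elsewhere because $v\log^-v\le1$. Thus $\Sp(u)=\Sp(v)<\infty$, a
contradiction.
\end{proof}

For a bounded nonempty open set $\Omega$, let $\lambda(\Omega)$ be the infimum
of $\E(u)$ over all $u\in X^p$ with $\|u\|_p=1$ and $u=0$ a.e.\ outside
$\Omega$. Such $u$ satisfy $\Sp(u)\le|\Omega|$. As in \cite{HLZ}, we use
\cite[Theorem 7.1]{DJS}: the infimum is attained by a function $\phi$ with
$\phi>0$ a.e.\ in $\Omega$.

\begin{corollary}
We have $\lambda(\Omega^*)\le\lambda(\Omega)$, with equality if and only if
$\Omega$ is a ball up to a null set. If $\Omega$ has Lipschitz boundary,
equality holds if and only if $\Omega$ is a ball.
\end{corollary}

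\begin{proof}
Theorem~\ref{main} gives
$\lambda(\Omega^*)\le\E(\phi^\#)\le\E(\phi)=\lambda(\Omega)$. Equality forces
$\phi=\phi^\#(\cdot-x_0)$ a.e., so $\Omega=x_0+\Omega^*$ up to a null set.
Conversely, $\lambda$ is unchanged by translations and by null modifications
of the domain. Finally, two open sets that differ by a null set have the same
closure, and a Lipschitz open set is the interior of its closure.
\end{proof}

\appendix
\section{The classical inequality \eqref{riesz}}

For completeness we prove \eqref{riesz}. The method, polarizing a well-chosen
maximizer once, is adapted from Baernstein and Taylor \cite{BT}.

Since $m_r(U\cap B_R,V\cap B_R)\uparrow m_r(U,V)$ and
$(U\cap B_R)^*\subset U^*$, we may assume $U,V\subset B_R$. Put
\[
k(x,y)=\one_{\{|x-y|<r\}},\qquad Tf(x)=\int k(x,y)f(y)\dd y .
\]
Let $\mathcal K$ be the set of pairs $(f,g)$ with $0\le f,g\le\one_{B_R}$,
$\int f=|U|$ and $\int g=|V|$. It is weakly sequentially compact in
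$L^2(B_R)^2$. The functional $\int g\,Tf$ is weakly sequentially continuous on
$\mathcal K$, because $f_n\rightharpoonup f$ implies $Tf_n\to Tf$ pointwise
and boundedly. So it has maximizers, and among them we may choose one,
$(f,g)$, for which $\int|x|^2f$ is least.

Fix $x_1,x_2$ with $|x_1|<|x_2|$. The half-space
$\Pi=\{x:|x-x_1|<|x-x_2|\}$ contains $0$ and $x_1$. Let $\bar x$ be the
reflection of $x$ in $\partial\Pi$. For $x,y\in\Pi$ we have
$|x-y|<|x-\bar y|$, and in particular $|y|<|\bar y|$. For $x,y\in\Pi$ write
$f_\pm(x)=f(x)\pm f(\bar x)$, define $g_\pm$ likewise, and put
$k_\pm(x,y)=k(x,y)\pm k(x,\bar y)\ge0$. Then
\[
2\int g\,Tf=\iint_{\Pi\times\Pi}
\bigl(k_+(x,y)\,g_+(x)f_+(y)+k_-(x,y)\,g_-(x)f_-(y)\bigr)\dd x\dd y .
\]
Swap the values $f(x)$ and $f(\bar x)$ whenever $f_-(x)<0$, and treat $g$ in
the same way. A swap occurs only when $x,\bar x\in B_R$, so the new pair lies
in $\mathcal K$. The swaps preserve $f_+,g_+$ and replace $f_-,g_-$ by
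$|f_-|,|g_-|$, so the new pair is again a maximizer. They lower $\int|x|^2f$
by $\int_\Pi(|\bar x|^2-|x|^2)\max\{-f_-,0\}\dd x$. By our choice of $(f,g)$,
it follows that $f_-\ge0$ a.e.\ in $\Pi$. Therefore
\[
Tf(x_1)-Tf(x_2)=\int_\Pi k_-(x_1,y)f_-(y)\dd y\ge0 .
\]
Since $(\one_{V^*})_-\ge0$, the same holds with $\one_{V^*}$ in place of $f$.

Thus $\varphi=Tf$ and $\varphi=T\one_{V^*}$ both satisfy
$\varphi(x_1)\ge\varphi(x_2)$ whenever $|x_1|<|x_2|$. If $D$ is an open ball
centered at $0$, $0\le h\le1$ and $\int h=|D|$, then
$\int h\varphi\le\int_D\varphi$, because $(\varphi-c)(\one_D-h)\ge0$ for
$c=\sup_{\R^N\setminus D}\varphi$. Using this twice,
\[
m_r(U,V)\le\int g\,Tf\le\int_{V^*}Tf=\int f\,T\one_{V^*}
\le\int_{U^*}T\one_{V^*}=m_r(U^*,V^*).
\]
This proves \eqref{riesz}. \qed

\end{document}
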